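\documentclass[12pt]{amsart}
\usepackage{amsmath,amsthm,amssymb}
\newcommand{\cx}{\mathbb{C}}
\newcommand{\rl}{\mathbb{R}}
\newcommand{\pp}{\mathbb{P}}
\newcommand{\m}{\mathcal{M}}
\newcommand{\A}{\mathcal{A}}
\newcommand{\Hol}{\mathcal{H}}
\newcommand{\cd}{\overline{\Delta}}
\DeclareMathOperator{\dist}{dist}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}[section]
\newtheorem{prop}[lemma]{Proposition}
\newtheorem{cor}[lemma]{Corollary}
\newtheorem{obs}[lemma]{Observation}
\theoremstyle{definition}
\newtheorem{definition}[lemma]{Definition}

\title[Chains of discs and approximation]{Chains of discs and the failure of Mergelyan approximation for maps into complex manifolds}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
On compact subsets of Riemann surfaces, Mergelyan's approximation property passes from functions to maps into complex manifolds. We show that the corresponding assertion for Stein compacts in higher dimensions is false. For each $n\geq 3$ we construct a bounded domain in $\cx^n$, biholomorphic to the polydisc and with polynomially convex closure, on which every holomorphic function continuous to the boundary is a uniform limit of polynomials, but some such map into the Riemann sphere is not a limit of maps holomorphic near the closure. For large $n$, the sphere can be replaced by any given compact complex manifold of positive dimension with finite fundamental group.
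\end{abstract}
\maketitle

\section{Introduction}

Let $K$ be a compact set in a complex manifold, and let $\m$ be another complex manifold. Write $\A(K,\m)$ for the continuous maps $K\to\m$ which are holomorphic in the interior of $K$, and $\Hol(K,\m)$ for those which extend holomorphically to a neighborhood of $K$. We say that $K$ has the \emph{Mergelyan property for $\m$} if $\Hol(K,\m)$ is uniformly dense in $\A(K,\m)$. The three sections below lead to the answer to one question. Suppose that $K$ is a Stein compact, that is, has a basis of Stein neighborhoods, and that it has the Mergelyan property for $\cx$. Must it have the Mergelyan property for every $\m$?

The known results point to a positive answer. Approximation of maps into arbitrary manifolds was proved by Chakrabarti \cite{chak} on closures of planar Jordan domains, and by Drinovec Drnov\v{s}ek and Forstneri\v{c} \cite{df} on closures of strongly pseudoconvex domains. Poletsky \cite[Theorem 3.1]{pol} showed that the graph over a Stein compact of a \emph{locally} approximable map is again a Stein compact, and he stated a positive answer to our question as \cite[Corollary 4.4]{pol}. Forstneri\v{c} \cite[Remark 2.3]{forst} pointed out that the proof of this corollary assumes local approximability without justification. He supplied it on Riemann surfaces, using a localization theorem of Boivin and Jiang \cite{bj}, and so obtained a positive answer in dimension one \cite[Theorem 1.4]{forst}. He also noted that local approximability holds when $K$ has $\mathcal{C}^1$ boundary. See \cite[\S7.2]{ffw} for a survey. We know of no later proof or counterexample in the general case.

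In Section~\ref{chains} we take up the main idea of \cite{chak}: the graph of a map over an arc has a coordinate neighborhood, so it can be approximated there as a Euclidean map and then glued to the rest. We use this to string together infinitely many discs lying in a compact subset of an arbitrary complex manifold. The outcome is a single disc which accumulates only on that subset, and which has all the discs in it as limits (Theorem~\ref{chain}). The construction is of the same kind as that of discs with dense images in \cite{fw}.

Section~\ref{test}, which is independent of Section~\ref{chains}, contains the source of the counterexample. We find a continuous \emph{non-holomorphic} map $f$ from the bidisc to $\pp^1$ with the following property: a continuous function is holomorphic as soon as it is holomorphic along those discs along which $f$ is holomorphic. The reason is global. By the classical device of averaging over the torus, it comes down to the constancy of holomorphic functions on $\pp^1$. In higher dimensions we do the same for other targets (Theorem~\ref{testmaps}).

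In Section~\ref{domains} we combine the two constructions and obtain the following negative answer (Theorem~\ref{main}):

\smallskip\noindent
{\em Let $\m$ be a complex manifold which contains a rational curve, and let $n\geq3$. There is a bounded domain in $\cx^n$, biholomorphic to the polydisc, whose closure is polynomially convex and has the Mergelyan property for $\cx$ but not for $\m$. The same holds, for all large $n$, if $\m$ is compact, connected and of positive dimension, with finite fundamental group.}
\smallskip

Thus \cite[Corollary 4.4]{pol} is false, although the theorem on graphs in that paper is unaffected. The theorem of Boivin and Jiang also fails in dimensions $n\geq 3$. In the other direction, we show that $\pp^1$ is the only Riemann surface which can serve as the target in a counterexample. We do not settle the question for compact subsets of $\cx^2$.

\section{Chains of discs in complex manifolds}\label{chains}

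In this section $Z$ is a connected complex manifold with a complete Riemannian metric, and $\Gamma\subset Z$ is a nonempty connected compact set. The open unit disc is denoted by $\Delta$. By a \emph{disc in $\Gamma$} we mean a holomorphic map $2\Delta\to Z$, possibly constant, with image in $\Gamma$.

\begin{theorem}\label{chain}
There is a continuous map $H:\cd\setminus\{1\}\to Z$, holomorphic on $\Delta$, such that:
\begin{itemize}
\item[(a)] $\dist(H(w),\Gamma)\to0$ as $w\to1$;
\item[(b)] for each disc $\sigma$ in $\Gamma$ there are holomorphic maps $\lambda_j:\Delta\to\Delta$ with $\lambda_j\to1$ and $H\circ\lambda_j\to\sigma$, both uniformly on $\Delta$.
\end{itemize}
\end{theorem}

\subsection{Coordinate neighborhoods and good pairs}

A \emph{coordinate neighborhood} of a set in a complex manifold of dimension $\nu$ is an open neighborhood which is biholomorphic to an open subset of $\cx^\nu$. We need two known lemmas. The first part of the next one is due to Royden \cite{royden}, and the second is contained in \cite[Proposition 3.2]{chak}.

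\begin{lemma}\label{coord}
The following subsets of a complex manifold have coordinate neighborhoods:
\begin{itemize}
\item[(i)] the image of a compact subset of $\Delta$ under a holomorphic embedding of $\Delta$;
\item[(ii)] the image of an injective $\mathcal{C}^2$ path with nowhere vanishing derivative.
\end{itemize}
\end{lemma}

A pair $(K_1,K_2)$ of compact subsets of $\cx$ is \emph{good} if $K_1\setminus K_2$ and $K_2\setminus K_1$ have disjoint closures, and $K_1\cap K_2$ has finitely many components, all star shaped. The following gluing lemma is \cite[Lemma 4.5]{chak}; it goes back to Rosay \cite{rosay}.

\begin{lemma}\label{glue}
Let $(K_1,K_2)$ be a good pair, let $\Theta$ be a holomorphic immersion of an open set $\omega\subset\cx^\nu$ into $\cx^\nu$, and let $u_1\in\A(K_1,\cx^\nu)$ map $K_1\cap K_2$ into $\omega$. For every $\epsilon>0$ there is a $\delta>0$ with the following property. If $u_2\in\A(K_2,\cx^\nu)$ and $|u_2-\Theta(u_1)|<\delta$ on $K_1\cap K_2$, then there are $v_j\in\A(K_j,\cx^\nu)$ with $|v_j|<\epsilon$ such that $u_2+v_2=\Theta(u_1+v_1)$ on $K_1\cap K_2$.
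\end{lemma}

\subsection{Joining two discs by an arc}

The next proposition is the induction step. It can also be deduced from \cite[Theorem 1.4]{forst}.

\begin{prop}\label{bridge}
Let $a<b$ be real, and let $A\subset\{\Re\zeta\leq a\}$ and $B\subset\{\Re\zeta\geq b\}$ be closures of bounded Jordan domains, with $a\in A$ and $b\in B$. Let $h$ be a holomorphic map from a neighborhood of $A\cup B$ to $Z$, and let $W\subset Z$ be a connected open set containing $h(a)$ and $h(b)$. Given $\epsilon>0$, there is a holomorphic map $H$ from a neighborhood of $A\cup[a,b]\cup B$ to $Z$ such that $\dist(H,h)<\epsilon$ on $A\cup B$ and $H([a,b])\subset W$.
\end{prop}

\begin{proof}
Choose a smooth path $c:[a,b]\to W$ which equals $h$ near $a$ and $b$. We pass to the graphs $\hat h(\zeta)=(\zeta,h(\zeta))$ and $\hat c(\zeta)=(\zeta,c(\zeta))$, which are embeddings into $\cx\times Z$.

The sets $A$ and $B$ have arbitrarily small simply connected neighborhoods. So by Lemma~\ref{coord}(i), each of $\hat h(A)$ and $\hat h(B)$ has a coordinate neighborhood. After shrinking these and translating one of the coordinate maps, we get a coordinate map $\Phi_1$ on a neighborhood $V_1$ of $\hat h(A\cup B)$. By Lemma~\ref{coord}(ii) there is a coordinate map $\Phi_2$ on a neighborhood $V_2$ of $\hat c([a,b])$. Put $\Theta=\Phi_2\circ\Phi_1^{-1}$ on $\Phi_1(V_1\cap V_2)$.

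For $0<\eta<(b-a)/5$, let $K_2$ be the rectangle $[a,b]+i[-\eta,\eta]$, and put
\[
R=\{\zeta\in K_2:\Re\zeta\leq a+2\eta\ \text{ or }\ \Re\zeta\geq b-2\eta\}.
\]
Let $K_1$ be the union of $R$ and the closed $\eta$-neighborhood of $A\cup B$. Then $K_1\cap K_2=R$ consists of two rectangles, and $(K_1,K_2)$ is a good pair. Fix $\eta$ so small that $h$ is holomorphic near $K_1$, that $\hat h(K_1)\subset V_1$ and $\hat h(R)\subset V_2$, and that $c=h$ on $R\cap[a,b]$.

Let $u_1=\Phi_1\circ\hat h$ on $K_1$. On $L=R\cup[a,b]$, let $u$ be the map which equals $\Phi_2\circ\hat h=\Theta(u_1)$ on $R$ and $\Phi_2\circ\hat c$ on $[a,b]$. By Mergelyan's theorem, $u$ can be approximated uniformly on $L$ by a polynomial map $u_2$. If the approximation is close enough, Lemma~\ref{glue} gives $v_1$ and $v_2$, as small as we please, with $u_2+v_2=\Theta(u_1+v_1)$ on $R$.

The map $\Phi_1^{-1}(u_1+v_1)$ is then defined on $K_1$. The map $\Phi_2^{-1}(u_2+v_2)$ is defined on a relative neighborhood of $L$ in $K_2$, and the two agree on $R$. The first is holomorphic near $A\cup B$, and the second near the open interval $(a,b)$. Together they define a holomorphic map near $A\cup[a,b]\cup B$, which is close to $\hat h$ on $A\cup B$ and to $\hat c$ on $[a,b]$. Let $H$ be its projection to $Z$.
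\end{proof}

\subsection{End of the proof of Theorem~\ref{chain}}

The space of continuous maps $\cd\to Z$ is separable. Hence there is a sequence $(\sigma_k)_{k\geq1}$ of discs in $\Gamma$ such that every disc in $\Gamma$ is the uniform limit on $\cd$ of a subsequence. Let $W_k$ be the open $2^{-k}$-neighborhood of $\Gamma$; it is connected. Let $B_k=3k+\cd$.

We will construct a continuous function $r:[-1,\infty)\to(0,2]$, one interval at a time. Put
\[
S_k=\{x+iy:-1\leq x\leq3k+1,\ |y|\leq r(x)\}.
\]
Let $e_k$ be the right edge of $S_k$, and for $k\geq 1$ let $T_k=S_k\cap\{x\geq3k-2\}$. Along with $r$ we construct maps $H_k$, holomorphic near $S_k$, with $H_k(e_k)\subset W_k$, and such that for $k\geq1$:
\begin{enumerate}
\item $\dist(H_k,H_{k-1})<2^{-k}$ on $S_{k-1}$;
\item $B_k\subset S_k$, and $\dist(H_k(3k+\zeta),\sigma_k(\zeta))<2^{-k}$ for $\zeta\in\cd$;
\item $H_k(T_k)\subset W_{k-1}$.
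\end{enumerate}

Start with $r=1$ on $[-1,1]$ and a constant map $H_0$ with value in $\Gamma$. Given $H_{k-1}$, apply Proposition~\ref{bridge} with $A=S_{k-1}$, $B=B_k$, $a=3k-2$, $b=3k-1$ and $W=W_{k-1}$. Take $h=H_{k-1}$ near $A$, and $h(\zeta)=\sigma_k(\zeta-3k)$ near $B$. If $\epsilon$ is small, the resulting map $H_k$ satisfies the inequalities in (1) and (2). It also sends the point $3k+1$ into $W_k$, and sends the compact set
\[
E=e_{k-1}\cup[3k-2,3k-1]\cup B_k
\]
into $W_{k-1}$. Now extend $r$ to a positive continuous function on $[3k-2,3k+1]$ in such a way that $T_k$ contains $E$ and lies in a very small neighborhood of $E$. Then $e_k$ is very close to $3k+1$, so (3) holds and $H_k(e_k)\subset W_k$. This completes the induction.

By (1), the maps $H_k$ converge to a continuous map $H_\infty$ on $S=\bigcup S_k$, holomorphic in the interior, and $\dist(H_\infty,H_k)\leq2^{-k}$ on $S_k$. By (3), $\dist(H_\infty(\zeta),\Gamma)\to0$ as $\zeta\to\infty$ in $S$.

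The set $S\cup\{\infty\}$ is the closure of a Jordan domain in the sphere. By Carath\'eodory's theorem there is a homeomorphism $\beta:\cd\to S\cup\{\infty\}$, conformal on $\Delta$, with $\beta(1)=\infty$. The map $H=H_\infty\circ\beta$ satisfies (a). By (2), it satisfies (b) with a suitable subsequence of the maps $\zeta\mapsto\beta^{-1}(3k+\zeta)$. \qed

\section{Test maps}\label{test}

Let $P=\{z\in\cx^m:|z_j|\leq e,\ j=1,\dots,m\}$.

\begin{definition}
Let $f:P\to\m$ be continuous. An \emph{$f$-disc} is a holomorphic map $\sigma$ from an open disc in $\cx$ into $P$ such that $f\circ\sigma$ is holomorphic. We call $f$ a \emph{test map} if every continuous $g:P\to\cx$, such that $g\circ\sigma$ is holomorphic for all $f$-discs $\sigma$, is a uniform limit of polynomials on $P$.
\end{definition}

Every holomorphic map is a test map, and a test map into $\cx$ must be holomorphic. For other targets this is no longer so.

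\begin{theorem}\label{testmaps}
Let $\m_0$ be a compact, connected, simply connected complex manifold, and let $\iota:\m_0\to\m$ be a nonconstant holomorphic map. There is an integer $m_0$, depending only on $\m_0$, such that for each $m\geq m_0$ there is a test map $f:P\to\m$ which is not holomorphic in the interior of $P$. If $\m_0=\pp^1$, we can take $m_0=2$.
\end{theorem}

We first reduce this to a problem in $\rl^m$. We then solve that problem for $\pp^1$, and after that for general $\m_0$.

\subsection{Step 1: Reduction to tight maps}

\begin{definition}
Let $Q\subset\rl^m$ be closed and convex, and let $\phi:Q\to\m$ be continuous. A \emph{flat $\phi$-disc} is a real affine map $\ell$ from an open disc in $\cx$ into $Q$ such that $\phi\circ\ell$ is holomorphic. A continuous function $u:Q\to\cx$ is \emph{$\phi$-holomorphic} if $u\circ\ell$ is holomorphic for every flat $\phi$-disc $\ell$. We call $\phi$ \emph{tight} if all $\phi$-holomorphic functions are constant.
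\end{definition}

\begin{obs}\label{segments}
A $\phi$-holomorphic function is constant on every segment on which $\phi$ is constant.
\end{obs}

\begin{proof}
Let the segment have endpoints $x\pm v$. Then $\ell(\zeta)=x+(\Re\zeta)v$, for $\zeta\in\Delta$, is a flat $\phi$-disc. A holomorphic function which depends only on $\Re\zeta$ is constant.
\end{proof}

Tightness is preserved by affine changes of variables in $\rl^m$, and by composing $\phi$ with a holomorphic map of the target. By Observation~\ref{segments}, it is also preserved when we regard $\phi$ as a map on $Q\times[-1,1]$ which does not depend on the last variable.

\begin{lemma}\label{torus}
If $\phi:[-1,1]^m\to\m$ is tight and nonconstant, then there is a test map $f:P\to\m$ which is not holomorphic in the interior of $P$.
\end{lemma}

\begin{proof}
Extend $\phi$ to $Q=(-\infty,1]^m$ by composing it with the map
\[
x\mapsto(\max(x_1,-1),\dots,\max(x_m,-1)).
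\]
The extension, still called $\phi$, is constant on the segment from any $x\in Q$ to its image under this map. By Observation~\ref{segments} it is again tight. Put
\[
f(z)=\phi(\log|z|),\qquad \log|z|=(\log|z_1|,\dots,\log|z_m|).
\]
This extends continuously to the coordinate hyperplanes in $P$. The map $f$ is constant near $0$ but not constant, so it is not holomorphic in the interior of $P$.

Let $g$ be continuous on $P$ and holomorphic along all $f$-discs. For $\alpha\in\mathbb{Z}^m$ let
\[
g_\alpha(z)=\frac1{(2\pi)^m}\int_{[0,2\pi]^m}g(e^{i\theta_1}z_1,\dots,e^{i\theta_m}z_m)\,e^{-i\alpha\cdot\theta}\,d\theta .
\]
Off the coordinate hyperplanes, $z^{-\alpha}g_\alpha(z)$ is invariant under the torus. It therefore equals $u_\alpha(\log|z|)$ for a continuous function $u_\alpha$ on $Q$.

Let $\ell$ be a flat $\phi$-disc. Write $\ell=\Re\tilde\ell$ with $\tilde\ell$ complex affine, and let $\sigma=(e^{\tilde\ell_1},\dots,e^{\tilde\ell_m})$. Then $\log|\sigma|=\ell$, so $\sigma$ and all its rotations by the torus are $f$-discs. Hence $g_\alpha\circ\sigma$ is holomorphic, and so is $u_\alpha\circ\ell=\sigma^{-\alpha}\,(g_\alpha\circ\sigma)$.

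Thus $u_\alpha$ is $\phi$-holomorphic, and so it is a constant $c_\alpha$. Since $g_\alpha=c_\alpha z^\alpha$ is bounded, $c_\alpha=0$ unless all $\alpha_j\geq0$. The Fej\'er means of $g$ are finite linear combinations of the $g_\alpha$, so they are polynomials. They converge to $g$ uniformly on $P$.
\end{proof}

\subsection{Step 2: The Riemann sphere}

\begin{prop}\label{sphere}
There is a tight map from $[-1,1]^2$ onto $\pp^1$.
\end{prop}

\begin{proof}
Let $\Sigma$ be the oriented surface of a regular tetrahedron with vertices $p_0,p_1,p_2,p_3$. Away from the vertices, we take the orientation preserving local isometries to $\cx$ as charts. At a vertex the total angle is $\pi$, and we take the square of an isometric coordinate centered there. This makes $\Sigma$ a compact Riemann surface of genus $0$, which we identify with $\pp^1$.

Put $A_1=(\frac12,0)$, $A_2=(0,\frac12)$, $A_3=(-\frac12,-\frac12)$ and $a_i=-\frac14A_i$. The triangle $T=A_1A_2A_3$ is triangulated by the seven triangles
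\[
a_1a_2a_3,\qquad A_ia_ja_k,\qquad a_iA_jA_k\qquad(\{i,j,k\}=\{1,2,3\}).
\]
Let $\phi:T\to\Sigma$ be the simplicial map with $\phi(a_i)=p_i$ and $\phi(A_i)=p_0$. It sends $\partial T$ to $p_0$, and we set $\phi=p_0$ on the rest of the square.

The triangles $a_1a_2a_3$ and $A_ia_ja_k$ are mapped by affine isomorphisms onto the four faces of $\Sigma$. The triangle $a_iA_jA_k$ is collapsed onto the edge $p_ip_0$ along segments parallel to $A_jA_k$. So the fiber over $p_0$ is the square with the interior of $T$ removed. The fiber over an interior point of an edge $p_ip_0$ is a segment, and every other fiber is a point. In particular, any two points of a fiber are joined by a polygonal path in that fiber.

Let $u$ be $\phi$-holomorphic. By Observation~\ref{segments}, $u=U\circ\phi$ for a function $U$ on $\Sigma$. This function is continuous, because $\phi$ is a continuous surjection of compact Hausdorff spaces. Parametrize a face of $\Sigma$ by an orientation preserving isometry, and lift the parametrization by $\phi^{-1}$ to the corresponding triangle. The lift is real affine, and its restrictions to open discs are flat $\phi$-discs. Hence $U$ is holomorphic on each open face. It is holomorphic across the edges by Morera's theorem, and at the vertices by the theorem on removable singularities. So $U$ is constant.
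\end{proof}

\subsection{Step 3: Simply connected compact manifolds}

Let $\m_0$ be as in Theorem~\ref{testmaps}, of dimension $d\geq1$. Fix a Riemannian metric on $\m_0$ and a point $y_0\in\m_0$, and write $I=[-1,1]$.

\begin{lemma}\label{monodromy}
There is a number $\Lambda$ with the following property. If a germ of a holomorphic function at $y_0$ can be continued analytically along every piecewise smooth path from $y_0$ of length at most $\Lambda$, then the germ is constant.
\end{lemma}

\begin{proof}
Cover $\m_0$ by finitely many small geodesically convex balls $D_i$; their pairwise intersections are connected or empty. Choose a smooth path from $y_0$ to the center of $D_i$. For $y\in D_i$, let $c_{i,y}$ be this path followed by the radius to $y$.

In each nonempty $D_i\cap D_j$ choose a point $y_{ij}$. Since $\m_0$ is simply connected, $c_{i,y_{ij}}$ and $c_{j,y_{ij}}$ are joined by a piecewise smooth homotopy with fixed endpoints. Let $\Lambda$ bound the lengths of all the $c_{i,y}$ and of all the paths in these finitely many homotopies.

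Continuation of the germ along the paths $c_{i,y}$ defines a holomorphic function $U_i$ on $D_i$. By the monodromy theorem, $U_i=U_j$ near $y_{ij}$, and hence on $D_i\cap D_j$. The $U_i$ thus define a holomorphic function on $\m_0$, which is constant. So is the original germ.
\end{proof}

The map in the next lemma is a smooth analogue of the composed sprays of Gromov \cite{gromov}.

\begin{lemma}\label{submersion}
For some $k$ there is a smooth map $\psi:\rl^k\to\m_0$ which is a submersion near $I^k$ and has the following property. Every function $v$ on the interior of $I^k$ which is locally of the form $U\circ\psi$, with $U$ holomorphic, is constant.
\end{lemma}

\begin{proof}
Choose smooth vector fields $\xi_1,\dots,\xi_\mu$ spanning every real tangent space of $\m_0$. For $t\in\rl^\mu$, let $E_t$ be the time-one flow of $\sum t_i\xi_i$. After multiplying the fields by a small constant, we may assume that $t\mapsto E_t(y)$ is a submersion near $I^\mu$ for every $y$. By the implicit function theorem and compactness, there is a $\rho>0$ such that for each $y$ there is a continuous map $\tau_y$, from the ball of radius $\rho$ about $y$ to the interior of $I^\mu$, with
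\[
\tau_y(y)=0,\qquad E_{\tau_y(y')}(y)=y'.
\]
Take $N>\Lambda/\rho$ and $k=\mu N$, and set
\[
\psi(t^1,\dots,t^N)=E_{t^N}\circ\dots\circ E_{t^1}(y_0).
\]
Near $I^k$ this is a submersion, already in the variable $t^N$ alone.

Every piecewise smooth path $c$ from $y_0$ of length at most $\Lambda$ lifts under $\psi$ to a path from $0$ in the interior of $I^k$. To see this, cut $c$ into $N$ arcs of length less than $\rho$. While $c$ runs along the $j$-th arc, with initial point $y$, keep $t^1,\dots,t^{j-1}$ at the values they have reached, put $t^j=\tau_y(c(\cdot))$, and keep the later variables at $0$.

Now let $v$ be as in the statement. Since $\psi$ is open, each interior point $x$ of $I^k$ determines a unique germ $U_x$ at $\psi(x)$ with $v=U_x\circ\psi$ near $x$. As $x$ moves along a path, these germs form an analytic continuation along the image path. By the previous paragraph and Lemma~\ref{monodromy}, $U_0$ is constant. Every $U_x$ is a continuation of $U_0$, so $v$ is constant.
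\end{proof}

It remains to replace the curved fibers and local sections of $\psi$ by flat ones.

\begin{prop}\label{general}
There is a tight map from $I^{2k+1}$ to $\m_0$ whose image has nonempty interior.
\end{prop}

\begin{proof}
Let $\kappa:\rl^k\to I^k$ be the nearest point retraction. It is constant on the segment from any $x$ to $\kappa(x)$.

Since $\psi$ is a submersion near $I^k$, there are finitely many closed boxes $P_i\subset\cx^d\times\rl^{k-2d}$, and diffeomorphisms $\chi_i$ from neighborhoods of them onto open subsets of $\rl^k$, with two properties. The images of the interiors of the $P_i$ cover $I^k$; and $\psi(\chi_i(b,b'))$ depends only on $b\in\cx^d$ and is biholomorphic in $b$. Choose real affine isomorphisms $\ell_i:\cx^d\times\rl^{k-2d}\to\rl^k$ such that the sets $\ell_i(P_i)$ are disjoint subsets of $I^k$. By Tietze's theorem there is a continuous $\chi:I^k\to I^k$ with $\chi\circ\ell_i=\kappa\circ\chi_i$ on $P_i$.

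On the box $Q=[-2,2]^k\times I^k\times[0,1]$, which is affinely equivalent to $I^{2k+1}$, define
\[
\pi(q,p,s)=\kappa\bigl(q+s\chi(p)\bigr),\qquad\phi=\psi\circ\pi .
\]
The image of $\phi$ is $\psi(I^k)$, which has nonempty interior.

Let $u$ be $\phi$-holomorphic. If $x=\pi(q,p,s)$, then $\pi$ equals $x$ along the polygonal path in $Q$ with successive vertices
\[
(q,p,s),\quad(x-s\chi(p),p,s),\quad(x,p,0),\quad(x,0,0).
\]
By Observation~\ref{segments}, $u=v\circ\pi$, where $v(x)=u(x,0,0)$.

Let $O_i$ be the set of interior points of $P_i$ which $\chi_i$ maps into the interior of $I^k$. On $O_i$ the affine map $L_i=(0,\ell_i,1)$ satisfies $\pi\circ L_i=\chi_i$. Therefore $\phi\circ L_i=\psi\circ\chi_i$ is holomorphic in $b$ and independent of $b'$. It follows that the continuous function $v\circ\chi_i=u\circ L_i$ is holomorphic in each coordinate of $b$ and, by Observation~\ref{segments}, locally independent of $b'$. So in the interior of $I^k$, the function $v$ is locally of the form $U\circ\psi$ with $U$ holomorphic. By Lemma~\ref{submersion} and continuity $v$ is constant, and hence so is $u$.
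\end{proof}

\begin{proof}[Proof of Theorem~\ref{testmaps}]
Take $\phi$ from Proposition~\ref{sphere} if $\m_0=\pp^1$, and from Proposition~\ref{general} otherwise. The map $\iota\circ\phi$ is tight. It is nonconstant, since $\iota$ is not constant on any open set. Add variables until there are $m$ of them, and apply Lemma~\ref{torus}.
\end{proof}

\section{Functions and maps on Stein compacts}\label{domains}

We can now state the main result. Recall that a polynomially convex compact set is a Stein compact.

\begin{theorem}\label{main}
Let $\m_0$, $\m$ and $m_0$ be as in Theorem~\ref{testmaps}, and let $n>m_0$. There is a bounded domain $\Omega\subset\cx^n$, biholomorphic to $\Delta^n$, whose closure $K$ has the following properties:
\begin{itemize}
\item[(i)] $K$ is polynomially convex, and its interior is $\Omega$;
\item[(ii)] every function in $\A(K,\cx)$ is a uniform limit of polynomials on $K$;
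\item[(iii)] some map in $\A(K,\m)$ is not a uniform limit of maps in $\Hol(K,\m)$.
\end{itemize}
\end{theorem}

If $\m$ contains a rational curve, we take $\m_0=\pp^1$, and every $n\geq3$ is allowed. If $\m$ is compact with finite fundamental group, we take $\m_0$ to be its universal cover. This includes Kobayashi hyperbolic targets, for which no Runge theorem is available and the gluing of Section~\ref{chains} takes its place.

Some hypothesis on the target is necessary, as the following complement shows.

\begin{theorem}\label{positive}
Let $\m$ be a connected complex manifold. Suppose that its universal cover is either a bounded Stein domain in $\cx^d$, or is $\cx^d$ with affine deck transformations. Then every Stein compact with the Mergelyan property for $\cx$ has the Mergelyan property for $\m$.
\end{theorem}

By the uniformization theorem, Theorem~\ref{positive} covers every Riemann surface except $\pp^1$, which is covered by Theorem~\ref{main}.

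\subsection{Construction of the domain and the map}\label{construction}

We may assume that $\m$ is connected. Let $m=n-1$, and let $f:P\to\m$ be the test map given by Theorem~\ref{testmaps}. Apply Theorem~\ref{chain} to $Z=\cx^m\times\m$, with a complete product metric, and to the graph $\Gamma$ of $f$. The discs in $\Gamma$ are the maps $(\sigma,f\circ\sigma)$, where $\sigma$ is an $f$-disc defined on $2\Delta$.

Write the resulting map as $H=(\gamma,F)$, with $\gamma$ taking values in $\cx^m$ and $F$ in $\m$. By (a), $\gamma$ is bounded. Define
\[
\Psi(t,w)=\bigl(\gamma(w)+(1-w)t,\ w\bigr),\qquad t\in\cx^m,\quad w\in\cd\setminus\{1\},
\]
and put $\Omega=\Psi(\Delta^n)$. The map $\Psi$ is a homeomorphism of $\cx^m\times(\cd\setminus\{1\})$ onto itself, and is biholomorphic on $\cx^m\times\Delta$. So $\Omega$ is a bounded domain biholomorphic to $\Delta^n$.

By (a), every point of $K=\overline\Omega$ with $w=1$ lies in $P\times\{1\}$. By (b), applied to constant discs, every point of $P\times\{1\}$ lies in $K$. Thus
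\[
K=\Psi\bigl(\cd^m\times(\cd\setminus\{1\})\bigr)\cup(P\times\{1\}).
\]
No point with $|w|=1$ is interior to $K$, so the interior of $K$ is $\Omega$.

Define $\tilde f:K\to\m$ by
\[
\tilde f(z,w)=\begin{cases}F(w)&\text{if }w\neq1,\\ f(z)&\text{if }w=1.\end{cases}
\]
This map is holomorphic on $\Omega$. To check continuity, let $(z^j,w^j)\to(z,1)$ in $K$, with $w^j\neq1$. Then $\gamma(w^j)\to z$. By (a), every cluster point of $(\gamma(w^j),F(w^j))$ lies on the compact graph $\Gamma$, so $F(w^j)\to f(z)$. Hence $\tilde f\in\A(K,\m)$.

If $\tilde f$ were a uniform limit of maps in $\Hol(K,\m)$, then $f=\tilde f(\cdot,1)$ would be holomorphic in the interior of $P$. It is not, and this proves (iii).

\subsection{Polynomial convexity}

Let $\mathcal{B}$ be the algebra of polynomials in $z$ whose coefficients are functions of $w$ in the disc algebra $\A(\cd,\cx)$. Each element of $\mathcal{B}$ is a limit of polynomials in $(z,w)$, uniformly on bounded subsets of $\cx^m\times\cd$. For $\delta>0$ put
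\[
b_\delta(w)=\frac{1-w}{1+\delta-w}.
\]
On $\cd$ we have $|b_\delta|\leq1$ and $|1-b_\delta|\leq 1$. As $\delta\to0$, $b_\delta\to1$ uniformly on compact subsets of $\cd\setminus\{1\}$.

\begin{obs}\label{algebra}
Let $q(t,w)$ be a polynomial of degree at most $N$ in $t$. Then
\[
q_\delta(z,w)=b_\delta(w)^{N+1}\,q\Bigl(\frac{z-\gamma(w)}{1-w},\,w\Bigr),
\]
extended by $0$ where $w=1$, belongs to $\mathcal{B}$.
\end{obs}

\begin{proof}
Each coefficient is $1-w$ times a bounded continuous function on $\cd\setminus\{1\}$ which is holomorphic on $\Delta$.
\end{proof}

Let $(z^0,w^0)$ lie in the polynomial hull of $K$. Then $w^0\in\cd$, and $|h(z^0,w^0)|\leq\max_K|h|$ for all $h\in\mathcal{B}$.

Suppose first that $w^0\neq1$, and write $(z^0,w^0)=\Psi(t^0,w^0)$. For $q=t_j$ and $N=1$, we have $|q_\delta|\leq1$ on $K$, so $|b_\delta(w^0)^2\,t^0_j|\leq1$. Letting $\delta\to0$ gives $t^0\in\cd^m$.

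If $w^0=1$, we use the functions $z_j\bigl(\frac{1+w}2\bigr)^l$. Letting $l\to\infty$ gives $|z_j^0|\leq\max_P|z_j|=e$, so $z^0\in P$.

In both cases $(z^0,w^0)\in K$. This proves (i).

\subsection{End of the proof of Theorem~\ref{main}}

Let $g\in\A(K,\cx)$. We first show that $g(\cdot,1)$ is holomorphic along every $f$-disc $\sigma$. This is a local statement, so after an affine change of parameter it suffices to prove holomorphy on $\Delta$ when $\sigma$ is defined on $2\Delta$. Let $\lambda_j$ be as in (b) for the disc $(\sigma,f\circ\sigma)$. The holomorphic maps
\[
(\gamma\circ\lambda_j,\lambda_j)=\Psi(0,\lambda_j)
\]
send $\Delta$ into $\Omega$, and converge uniformly to $(\sigma,1)$. Since $g$ is uniformly continuous on $K$, the function $g(\sigma,1)$ is a uniform limit of holomorphic functions on $\Delta$, as required.

Fix $\epsilon>0$. Since $f$ is a test map, $g(\cdot,1)$ is a uniform limit of polynomials on $P$. After subtracting a polynomial in $z$ from $g$, we may assume that $|g|<\epsilon$ on $P\times\{1\}$. The same inequality then holds at all points of $K$ with $w$ close to $1$. So for a sufficiently small $\eta>0$,
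\[
|g-b_\eta g|<\epsilon\quad\text{on }K.
\]

The function $G=(b_\eta g)\circ\Psi$, extended by $0$ where $w=1$, is continuous on $\cd^n$ and holomorphic on $\Delta^n$. Choose a polynomial $q(t,w)$ with $|G-q|<\epsilon$ on $\cd^n$, and let $N$ be its degree in $t$. Then $|q|<\epsilon$ at the points of $\cd^n$ with $w$ close to $1$. So for a sufficiently small $\delta>0$,
\[
|q-b_\delta^{N+1}q|<2\epsilon\quad\text{on }\cd^n.
\]
It follows that $|b_\eta g-q_\delta|<3\epsilon$ at the points of $K$ with $w\neq1$. Where $w=1$, both functions vanish. Hence $|g-q_\delta|<4\epsilon$ on $K$. By Observation~\ref{algebra}, $q_\delta$ is a uniform limit of polynomials on $K$. This proves (ii), and with it Theorem~\ref{main}. \qed

\smallskip
Boivin and Jiang \cite[Theorem 1]{bj} proved that, on a Riemann surface, the Mergelyan property for $\cx$ passes from a compact set to its intersections with closed parametric discs. Our example shows that this has no analogue in dimensions $n\geq3$.

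\begin{cor}
The set $K$ constructed above contains a point $p$ such that, for every sufficiently small closed ball $B$ centered at $p$, the set $K\cap B$ does not have the Mergelyan property for $\cx$.
\end{cor}

\begin{proof}
Take $p=(z^0,1)$, where $z^0$ is an interior point of $P$ in no neighborhood of which $f$ is holomorphic. For small $B$, the set $\tilde f(K\cap B)$ lies in a chart of $\m$, and the components of $\tilde f$ in this chart belong to $\A(K\cap B,\cx)$. If they were all limits of functions in $\Hol(K\cap B,\cx)$, then $f$ would be holomorphic near $z^0$.
\end{proof}

\subsection{Proof of Theorem~\ref{positive}}

Let $K$ be a Stein compact with the Mergelyan property for $\cx$, and let $f\in\A(K,\m)$. Extend $f$ continuously to a Stein neigh\-bor\-hood $U$ of $K$. Let $\widetilde\m\to\m$ be the universal cover, written $y\mapsto[y]$, and let $G$ be its deck group. The pull-back
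\[
\widetilde U=\{(z,y)\in U\times\widetilde\m: f(z)=[y]\}
\]
is a covering of $U$, and we give it the complex structure induced from $U$. Then $\mathcal{E}=(\widetilde U\times\widetilde\m)/G$ is a holomorphic fiber bundle over $U$ with fiber $\widetilde\m$. Projection to the second factor induces a holomorphic map $\varpi:\mathcal{E}\to\m$.

The points $((z,y),y)$ define a continuous section $s$ of $\mathcal{E}$ with $\varpi\circ s=f$. In a local trivialization, $s$ is a local lift of $f$ to $\widetilde\m$. Hence $s|_K\in\A(K,\mathcal{E})$.

The manifold $\mathcal{E}$ is Stein. In the first case this follows from a theorem of Siu \cite{siu}: a holomorphic fiber bundle with Stein base, whose fiber is a bounded Stein domain with zero first Betti number, is Stein. In the second case $\mathcal{E}$ is an affine bundle. It has a holomorphic section by Cartan's Theorem~B, so it is the total space of a vector bundle over $U$, and is Stein.

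Embed $\mathcal{E}$ as a closed submanifold of some $\cx^N$, and take a holomorphic retraction of a neighborhood onto $\mathcal{E}$. Approximate the components of $s|_K$ by functions in $\Hol(K,\cx)$. Composing with the retraction and then with $\varpi$ gives maps in $\Hol(K,\m)$ which converge uniformly to $f$. \qed

\end{document}
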